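\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CA{{\mathscr A}}
\def\CB{{\mathscr B}}
\def\CC{{\mathscr C}}
\def\CE{{\mathscr E}}
\def\CG{{\mathscr G}}
\def\CK{{\mathscr K}}
\def\CR{{\mathscr R}}
\def\CU{{\mathscr U}}
\def\CV{{\mathscr V}}
\def\CW{{\mathscr W}}
\def\CX{{\mathscr X}}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathrm{g}}
\newcommand{\wt}{\widetilde}
\newcommand{\Caten}{\mathrm{Caten}}
\newcommand{\CATEN}{\mathrm{CATEN}}
\newcommand{\Moden}{\mathrm{Moden}}

\begin{document}

\title{Comonadic base change by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

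\begin{abstract}
Let $\CG$ be a comonad on a locally cocomplete bicategory $\CV$ in the tricategory $\Caten$ of two-sided enriched categories. Nikoli\'c and Street proved that base change along the forgetful functor $\CV^{\CG}\to\CV$ is comonadic on bicategories of modules. We give a short direct proof. The right adjoint is obtained by transposing actions across the cofree coalgebra adjunction, and a single equation then shows that the comparison functor is an isomorphism. There is no appeal to Beck's theorem, to equalizers, or to convolution bicategories. The same method yields their two theorems on Hopf comonads.
\end{abstract}

\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification:} 18D20; 18C15; 18N10}\\
{\small\emph{Key words and phrases:} change of base; comonadicity; two-sided enrichment; module; Hopf comonad.}

\tableofcontents

\section*{Introduction}

Many bases for enriched category theory are categories of coalgebras. Comodules over a bialgebra, graded abelian groups and chain complexes all form categories $\CC^G$, where $G$ is a monoidal comonad on a more primitive monoidal category $\CC$. Forgetting coactions turns $\CC^G$-enriched categories and modules into $\CC$-enriched ones, and one would like to recover what has been forgotten.

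Nikoli\'c and Street \cite{NS} treat this problem in the tricategory $\Caten$ of Kelly, Labella, Schmitt and Street \cite{KLSS}, where the bases are bicategories and the morphisms are two-sided enriched categories. A comonad $\CG$ on $\CV$ in $\Caten$ has a bicategory of coalgebras with a forgetful functor $\CU:\CV^{\CG}\to\CV$. When $\CV$ is locally cocomplete, whiskering with $\CU$ gives a base change
\begin{equation}\label{basechange}
\wt{\CU}:\Moden(\CX,\CV^{\CG})\longrightarrow\Moden(\CX,\CV)
\end{equation}
for each small bicategory $\CX$. For $\CX=1$ this is $\CV^{\CG}\text{-Mod}\to\CV\text{-Mod}$. Their main result, Theorem~6.1 of \cite{NS}, is that \eqref{basechange} is comonadic in the large version $\CATEN$ of $\Caten$.

The proof in \cite{NS} has four stages. It reduces to $\CX=1$ by Day convolution. It writes down local right adjoints and verifies them by diagram chases. It shows that $\wt{\CU}$ is locally conservative and lifts split equalizers of modules. Finally it applies Beck's comonadicity theorem.

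Our first goal is a proof in which the second stage takes a few lines and the other three disappear. After the definitions in Section~\ref{sec:defs}, we construct the right adjoint in Section~\ref{sec:adjoint}, using only that a morphism into a cofree object is determined by its composite with the counit. In Section~\ref{sec:main} we observe that an action is a coalgebra morphism exactly when the coaction is a module morphism, and this identifies the coalgebras outright. The argument is the same for every $\CX$. Apart from definitions, the only fact it quotes is that forgetful functors from categories of coalgebras create colimits. Our second goal, in Section~\ref{sec:Hopf}, is to obtain Theorems~8.1 and~9.1 of \cite{NS} in the same way. That section is not needed for the main theorem.

The theorems are those of \cite{NS}, and the ideas we combine are classical. Transposing structure across an adjunction is the method of Kelly's doctrinal adjunction \cite{Kelly}. The modules in Proposition~\ref{prop:cofree} are the ones constructed in Theorem~2.1 of \cite{NS}; for monoids, compare Section~3.3 of Schwede and Shipley \cite{SS}. Reading one compatibility condition in two ways is familiar from relative Hopf modules \cite{Doi,AC} and from mixed distributive laws \cite{PW}. One could approach the theorem through such a law, or through virtual double categories, where the formation of modules is a right 2-adjoint \cite{CS,FL}. Either route requires an auxiliary structure to be built and compared with $\Moden(\CX,\CV)$. Our point is that none is needed.

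\section{Two-sided enrichment and coalgebras}\label{sec:defs}

This section recalls definitions from \cite{KLSS} and \cite{NS}. In a bicategory we write $\ox$ for horizontal composition and juxtaposition for vertical composition. We omit associativity and unit constraints, and object indices that the context supplies.

A \emph{two-sided enriched category} $\CA:\CX\to\CV$ between bicategories has objects $A$, each lying over an object $A_-$ of $\CX$ and an object $A_+$ of $\CV$. It has hom functors $\CA_A^{A'}:\CX(A_-,A'_-)\to\CV(A_+,A'_+)$ and 2-cells
\[
\mu:\CA(x')\ox\CA(x)\to\CA(x'\ox x)\ ,\qquad \eta:1\to\CA(1)\ ,
\]
which are natural, associative and unital. Lax functors are the case where $A\mapsto A_-$ is an identity function. An \emph{enriched functor} $\CA\to\CB$ is a function on objects preserving $(-)_\pm$, together with natural 2-cells $\CA(x)\to\CB(x)$ respecting $\mu$ and $\eta$. These are the morphisms and 2-cells of $\Caten$. Morphisms compose by pulling back the object sets and composing the hom functors. What we say of $\Caten$ applies equally to its counterpart $\CATEN$ in a larger universe.

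Let $\CX$ be small, and let $\CA,\CB:\CX\to\CV$ have small sets of objects. A \emph{module} $M:\CA\to\CB$ consists of functors $M_B^A:\CX(B_-,A_-)\to\CV(B_+,A_+)$ and a natural action
\[
\alpha:\CA(x)\ox M(y)\ox\CB(z)\to M(x\ox y\ox z)
\]
satisfying
\begin{equation}\label{axioms}
\alpha(\eta\ox1\ox\eta)=1\ ,\qquad \alpha(1\ox\alpha\ox1)=\alpha(\mu\ox1\ox\mu)\ .
\end{equation}
Equivalently, $M$ has commuting left and right actions. A \emph{module morphism} is a natural family $f:M(y)\to M'(y)$ with $f\alpha=\alpha'(1\ox f\ox1)$.

Suppose $\CV$ is \emph{locally cocomplete}: its homs have small colimits and whiskering preserves them. Then modules are the morphisms of a bicategory $\Moden(\CX,\CV)$, in which the identity of $\CA$ is $\CA$ itself. For $M:\CA\to\CB$ and $N:\CB\to\CC$, the component $(N\circ M)(x)$ of the composite is the colimit of a diagram with vertices
\begin{equation}\label{vertices}
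M(y)\ox N(z)\qquad\text{and}\qquad M(y)\ox\CB(b)\ox N(z)\ .
\end{equation}
These are indexed by the intermediate objects of $\CB$ and by the 2-cells $y\ox z\to x$ and $y\ox b\ox z\to x$ respectively. The edges are given by the 2-cells of $\CX$ and the two actions of $\CB$. (This is the usual coequalizer of coends, written as one colimit.) The remaining structure of the bicategory is induced by the universal property of these colimits.

Let $\CG$ be a comonad on $\CV$ in $\Caten$, with counit $\mathrm e$ and comultiplication $\mathrm d$. As in Section~3 of \cite{NS}, this means that $\mathrm d$ is the diagonal on objects and the comonad laws hold strictly. Each object $D$ of $\CG$ has $D_-=D_+=:D_0$, and each hom functor $G=\CG_D^{D'}$ is an ordinary comonad on $\CV(D_0,D'_0)$. The \emph{Eilenberg--Moore bicategory} $\CV^{\CG}$ has the objects of $\CG$, and $\CV^{\CG}(D,D')$ is the category of $G$-coalgebras. Its identities are the $(1,\eta)$, its composition is
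\[
(v',\gamma')\ox(v,\gamma)=(v'\ox v,\ \mu(\gamma'\ox\gamma))\ ,
\]
and its constraints are those of $\CV$. So the forgetful functor $\CU:\CV^{\CG}\to\CV$ is strict.

In general, suppose a pseudofunctor $\CU:\CW\to\CV$ has a right adjoint $\CR$ in $\Caten$ with unit $\g$. There is then a \emph{comparison} $\CK:\CW\to\CV^{\CU\circ\CR}$ over $\CV$, taking $w$ to $(\CU w,\CU\g_w)$. One calls $\CU$ \emph{comonadic} when $\CK$ is a biequivalence.

\section{Right adjoints by transposition}\label{sec:adjoint}

Throughout this section, $\CU:\CW\to\CV$ is a strict functor between bicategories, each of whose hom functors $U$ has a right adjoint $R$, with unit $\g$ and counit $\eps$. The \emph{transpose} of $f:w\to Rv$ is
\[
f^\flat=\eps\,Uf:Uw\to v\ .
\]
Transposition is a natural bijection, with inverse $\varphi\mapsto\varphi^\sharp=R\varphi\,\g$. So a 2-cell into $Rv$ may be defined by naming its transpose, and an equation between two such 2-cells may be checked on transposes.

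Part (a) of our first proposition is a case of Proposition~2.7 of \cite{KLSS}. We include its proof, which also gives (b).

\begin{proposition}\label{prop:global}
\textup{(a)} The functors $R$ are the homs of a right adjoint $\CR$ to $\CU$ in $\Caten$.

\textup{(b)} The comparison $\CK$ is a strict functor which is the identity on objects and, on each hom, is the ordinary comparison functor of $U\dashv R$.
\end{proposition}

\begin{proof}
Let $\CR$ have the objects $D$ of $\CW$, with $D_-=\CU D$ and $D_+=D$. Define $\mu:Rv'\ox Rv\to R(v'\ox v)$ and $\eta:1\to R1$ by
\begin{equation}\label{lax}
\mu^\flat=\eps\ox\eps\ ,\qquad\eta^\flat=1\ .
\end{equation}
Both sides of the associativity law have transpose $\eps\ox\eps\ox\eps$, and both sides of each unit law have transpose $\eps$. So $\CR$ is an enriched category. Equations \eqref{lax} say that $\eps$ is an enriched functor $\CU\circ\CR\to1$, with $D\mapsto\CU D$ on objects. We also have
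\begin{equation}\label{unit}
\mu(\g_{w'}\ox\g_w)=\g_{w'\ox w}\ ,\qquad\eta=\g_1\ ,
\end{equation}
since all four 2-cells have identity transposes. So $\g$ is an enriched functor $1\to\CR\circ\CU$, with $D\mapsto(D,D)$ on objects. The triangle identities are evident on objects, and on homs they are those of $U\dashv R$. This proves (a).

The comonad $\CU\circ\CR$ has the objects of $\CW$, and its homs are the comonads $UR$. Applying $U$ to \eqref{unit} shows that $w\mapsto(Uw,U\g_w)$ preserves composition and identities strictly. It preserves the constraints because $\CU$ does. This proves (b).
\end{proof}

Whiskering with $\CU$ takes a module $N:\CA\to\CB$ over $\CW$, with action $\beta$, to the module $\wt UN:\CU\circ\CA\to\CU\circ\CB$ with components $UN(y)$ and action $U\beta$.

\begin{proposition}\label{prop:cofree}
For all $\CA,\CB:\CX\to\CW$, the functor $\wt U$ from modules $\CA\to\CB$ to modules $\CU\circ\CA\to\CU\circ\CB$ has a right adjoint $\wt R$. It applies $R$ to components, and the unit and counit have components $\g$ and $\eps$.
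\end{proposition}

\begin{proof}
Given a module $M:\CU\circ\CA\to\CU\circ\CB$ with action $\alpha$, define the natural family $\hat\alpha:\CA(x)\ox RM(y)\ox\CB(z)\to RM(x\ox y\ox z)$ by
\begin{equation}\label{hat}
\hat\alpha^\flat=\alpha(1\ox\eps\ox1)\ .
\end{equation}
Then
\begin{align*}
(\hat\alpha(\eta\ox1\ox\eta))^\flat&=\alpha(U\eta\ox1\ox U\eta)\,\eps\ ,\\
(\hat\alpha(1\ox\hat\alpha\ox1))^\flat&=\alpha(1\ox\alpha\ox1)\,(1\ox1\ox\eps\ox1\ox1)\ ,\\
(\hat\alpha(\mu\ox1\ox\mu))^\flat&=\alpha(U\mu\ox1\ox U\mu)\,(1\ox1\ox\eps\ox1\ox1)\ .
\end{align*}
By \eqref{axioms} for $\alpha$, the first line equals $\eps=1^\flat$ and the other two agree. So $\hat\alpha$ satisfies \eqref{axioms}, and we have a module $\wt RM$.

Let $N:\CA\to\CB$ have action $\beta$. For any natural family $f:N(y)\to RM(y)$,
\[
(f\beta)^\flat=f^\flat\,U\beta\ ,\qquad(\hat\alpha(1\ox f\ox1))^\flat=\alpha(1\ox f^\flat\ox1)\ .
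\]
Hence $f$ is a module morphism $N\to\wt RM$ if and only if $f^\flat$ is a module morphism $\wt UN\to M$. Componentwise transposition therefore restricts to the required adjunction.
\end{proof}

\section{Comonadicity of base change}\label{sec:main}

We now take $\CU$ to be the forgetful functor $\CV^{\CG}\to\CV$. Then $Rv$ is the cofree coalgebra $(Gv,\mathrm d)$, the counit $\eps$ is $\mathrm e$, and $U\g_w$ is the coaction $\gamma_w$ of $w$. In particular,
\begin{equation}\label{sharp}
U(\varphi^\sharp)=G\varphi\,\gamma_w\qquad\text{for }\varphi:Uw\to v\ .
\end{equation}

\begin{theorem}[Theorem 6.1 of \cite{NS}]\label{thm:main}
Let $\CG$ be a comonad in $\Caten$ on a locally cocomplete bicategory $\CV$, and let $\CX$ be a small bicategory. Then the base change
\[
\wt{\CU}:\Moden(\CX,\CV^{\CG})\longrightarrow\Moden(\CX,\CV)
\]
is comonadic in $\CATEN$. Indeed, it has a right adjoint $\wt{\CR}$, the comonad $\wt{\CG}=\wt{\CU}\circ\wt{\CR}$ applies $\CG$ to the components of modules, and the comparison
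\[
\Moden(\CX,\CV^{\CG})\longrightarrow\Moden(\CX,\CV)^{\wt{\CG}}
\]
is an isomorphism of bicategories.
\end{theorem}

\begin{proof}
Each $U$ creates colimits: a colimit cocone on the image of a diagram of coalgebras lifts uniquely, and the lift is a colimit (dual of Proposition~4.3.1 of \cite{Borceux}). Since $\CU$ is strict, it follows that $\CV^{\CG}$ is locally cocomplete. Choose its local colimits to be the lifts of those chosen in $\CV$; another choice changes $\Moden(\CX,\CV^{\CG})$ only by an isomorphism. Now $U$ preserves the diagrams \eqref{vertices}, their chosen colimits, and so the 2-cells induced by their universal property. Thus $\wt{\CU}$ is a strict functor.

By Proposition~\ref{prop:cofree}, its hom functors $\wt U$ have right adjoints $\wt R$. We may therefore apply Proposition~\ref{prop:global} to $\wt{\CU}$. This provides $\wt{\CR}$, and leaves us to show that the ordinary comparison functor of each $\wt U\dashv\wt R$ is an isomorphism.

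Fix $\CA,\CB:\CX\to\CV^{\CG}$. Consider a module $M:\CU\circ\CA\to\CU\circ\CB$, with action $\alpha$, together with a natural family of coalgebra structures $\gamma:M(y)\to GM(y)$. Put $N(y)=(M(y),\gamma)$, a functor of $y$, and $w=\CA(x)\ox N(y)\ox\CB(z)$.

The comonad $\wt U\wt R$ is $(G,\mathrm e,\mathrm d)$ on components. So its coalgebras are exactly those $(M,\gamma)$ for which $\gamma$ is a module morphism:
\begin{equation}\label{first}
\gamma\,\alpha=U\hat\alpha\,(1\ox\gamma\ox1)\ .
\end{equation}
On the other hand, $U$ is faithful, so it reflects naturality and the axioms \eqref{axioms}. So the modules $\CA\to\CB$ are exactly those $(M,\gamma)$ for which $\alpha$ is a coalgebra morphism $w\to N(x\ox y\ox z)$:
\begin{equation}\label{second}
\gamma\,\alpha=G\alpha\,\gamma_w\ .
\end{equation}
These are the same condition. Indeed, by \eqref{hat} the transpose of $\hat\alpha(1\ox\g\ox1)$ is $\alpha(1\ox\eps\,U\g\ox1)=\alpha$, which is to say
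\[
\hat\alpha(1\ox\g\ox1)=\alpha^\sharp\ .
\]
Applying $U$ and using \eqref{sharp} equates the right-hand sides of \eqref{first} and \eqref{second}.

The comparison functor $N\mapsto(\wt UN,U\g)$ is therefore bijective on objects. It is fully faithful because, in both categories, a morphism is a module morphism over $\CV$ whose components are coalgebra morphisms.
\end{proof}

\begin{remark}
Colimits were used only to compose modules. The isomorphism of hom categories thus holds for every $\CV$. Likewise, for monoids and bimodules in a monoidal category, the proof needs only reflexive coequalizers preserved by tensoring.
\end{remark}

\begin{example}
Let $G=H\ox-$ for a bialgebra $H$ over a commutative ring, and let $A$ and $B$ be $H$-comodule algebras. For an $(A,B)$-bimodule $M$, the action \eqref{hat} on $H\ox M$ is
\[
a\cdot(h\ox m)\cdot b=\sum a_{(-1)}h\,b_{(-1)}\ox a_{(0)}m\,b_{(0)}
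\]
in Sweedler notation. Both \eqref{first} and \eqref{second} become the compatibility condition for a relative Hopf bimodule.
\end{example}

\section{Extension creation and Hopfness}\label{sec:Hopf}

We keep the notation of Section~\ref{sec:main}. For a morphism $v$ of $\CV$ and a coalgebra $w$, suitably composable, put
\[
\pi=(\eps\ox1)^\sharp:Rv\ox w\to R(v\ox Uw)\ .
\]
By \eqref{sharp}, $U\pi=G(\eps\ox1)\,\mu\,(\mathrm d\ox\gamma_w)=\mu(1\ox\gamma_w)$, which is the left fusion operator of \cite{NS}. The comonad $\CG$ is \emph{left Hopf} when these operators are invertible; equivalently, when every $\pi$ is. \emph{Right Hopf} is defined symmetrically, using $(1\ox\eps)^\sharp$. The next theorem extends results of \cite{BLV,CLS} on closed structures.

\begin{theorem}[Theorem 8.1 of \cite{NS}]
If $\CG$ is left Hopf then $\CU$ creates left extensions.
\end{theorem}

\begin{proof}
Let $u:D\to D''$ and $w:D\to D'$ be morphisms of $\CV^{\CG}$. A left extension of $u$ along $w$ is an initial object of the category $\CE$ of pairs $(n,\psi:u\to n\ox w)$. Let $\CE_0$ be the corresponding category of pairs $(l,\varphi:Uu\to l\ox Uw)$. It suffices to show that $U:\CE\to\CE_0$ is, up to isomorphism, the forgetful functor from a category of coalgebras, for then it creates initial objects.

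Given $(l,\varphi)$, put $\hat\varphi=\pi^{-1}\varphi^\sharp:u\to Rl\ox w$. For $(n,\psi)$ in $\CE$ and $f:n\to Rl$, composing with $\pi$ and transposing shows that $(f\ox1)\psi=\hat\varphi$ if and only if $(f^\flat\ox1)U\psi=\varphi$. So $(l,\varphi)\mapsto(Rl,\hat\varphi)$ is a right adjoint, with unit $\g$ and counit $\eps$.

A coalgebra for the generated comonad is a pair $(l,\varphi)$ with a $G$-coalgebra $n=(l,\gamma)$ such that $(\gamma\ox1)\varphi=U\hat\varphi$. Now $\pi(\g_n\ox1)=\g_{n\ox w}$, since both have identity transpose. So composing with the invertible $U\pi$ turns the condition into $\gamma_{n\ox w}\,\varphi=G\varphi\,\gamma_u$, which says that $(n,\varphi)$ is an object of $\CE$. The morphisms also agree, since $U$ is faithful.
\end{proof}

\begin{theorem}[Theorem 9.1 of \cite{NS}]
In the situation of Theorem~\ref{thm:main}, suppose $\CG$ is left Hopf and each $R$ preserves colimits. Then $\wt{\CG}$ is right Hopf.
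\end{theorem}

\begin{proof}
For modules $M:\CU\circ\CA\to\CU\circ\CB$ and $N:\CB\to\CC$, we must show that
\[
(1\circ\eps)^\sharp:N\circ\wt RM\to\wt R(\wt UN\circ M)
\]
is invertible. Let $P$ and $Q$ be the diagrams \eqref{vertices} whose colimits are $(N\circ\wt RM)(x)$ and $(\wt UN\circ M)(x)$. Corresponding vertices have the form $Rv\ox w$ and $v\ox Uw$, where $v=M(y)$ and $w$ is $N(z)$ or $\CB(b)\ox N(z)$. Since $\eps$ is a module morphism, the 2-cells $\eps\ox1$ form a natural transformation $UP\to Q$, and this induces $1\circ\eps$ on colimits. The corresponding transformation $P\to RQ$ has the invertible components $\pi$. The component of $(1\circ\eps)^\sharp$ at $x$ is the composite
\[
\operatorname{colim}P\to\operatorname{colim}RQ\to R\operatorname{colim}Q\ ,
\]
as one sees by transposing, and both factors are invertible.
\end{proof}

\end{document}
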